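\documentclass{llncs}
\usepackage{amsmath,amssymb}
\usepackage{tikz-cd}
\usepackage{hyperref}

\spnewtheorem{thm}{Theorem}{\bfseries}{\itshape}
\spnewtheorem{lem}[thm]{Lemma}{\bfseries}{\itshape}
\spnewtheorem{prp}[thm]{Proposition}{\bfseries}{\itshape}
\spnewtheorem{cor}[thm]{Corollary}{\bfseries}{\itshape}
\spnewtheorem{dfn}[thm]{Definition}{\bfseries}{\rmfamily}
\spnewtheorem{exa}[thm]{Example}{\bfseries}{\rmfamily}

\newcommand{\BB}{\mathbb{B}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EP}{\{\EE\mid\PP\}}
\newcommand{\pq}{\{p\mid q\}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\CPO}{\mathbf{CPO}}
\newcommand{\Tm}{\mathrm{Tm}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\run}{\mathrm{run}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\hT}{\hat{T}}
\newcommand{\dT}{\dot{T}}

\title{Exact Conditions for Constructing Dependent Refinement Type Systems, Categorically}
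\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Dependent refinement types attach logical specifications to the types of a programming language.
Kura constructed categorical models for them from a closed comprehension category and a posetal fibration that has implications and universal quantifiers.
We replace this sufficient condition by a strictly weaker one that is also necessary: the construction gives a closed comprehension category if and only if the fibration has implications and \emph{partial} universal quantifiers.
We also determine when the result is split, when forgetting predicates preserves products, and when sum types lift.
We then answer Kura's two questions about recursion.
Chain-closed predicates never give dependent products.
Conway operators do have nontrivial liftings, but in the usual domain-theoretic models these require a different lifting of monads.
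\end{abstract}

\section{Introduction}

A refinement type~\cite{freeman,flanagan} consists of an ordinary type and a predicate that its values must satisfy.
When the predicate may mention variables of the context, a function type can relate outputs to inputs, and type checking becomes program verification.
Tools such as F${}^\star$~\cite{swamy} and LiquidHaskell~\cite{vazou} are built on this idea.

Kura~\cite{kura} explained how such systems arise semantically.
He starts from a split closed comprehension category (SCCompC) $p:\EE\to\BB$, which models the underlying types, and a posetal fibration $q:\PP\to\BB$, which models the logic.
From these he defines a comprehension category $\pq$ of refined types, with an \emph{erasure} functor $|{-}|$ that forgets predicates.
\[
\begin{tikzcd}
\EP \ar[r,"{|-|}"] \ar[d,swap,"{\pq}"] & \EE \ar[d,"p"]\\
\PP \ar[r,"q"] & \BB
\end{tikzcd}
\]
His main theorem states that if $q$ is a fibred ccc with $p$-products, that is, if the logic has $\top$, $\land$, $\Rightarrow$ and $\forall$, then $\pq$ is a SCCompC and erasure preserves its structure strictly.

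This paper asks: ``For exactly which logics is $\pq$ a model of dependent type theory?''
We show that implication cannot be dispensed with, but that universal quantification can be weakened.
It is necessary and sufficient that each formula $\forall x.R$ be defined on a suitable \emph{part} of its context.

For example, take reflexive relations as predicates, as is natural for information flow.
Secret integers are $\mathbb{Z}$ with the full relation, and public integers are $\mathbb{Z}$ with equality.
Two functions from secret to public integers should be related by
\[ f\sim g \iff \forall x,x'\in\mathbb{Z}.\ f(x)=g(x'). \]
This relation is not reflexive, so the quantifier takes us out of the logic, and Kura's theorem does not apply.
However, $\sim$ is reflexive on the constant functions, and these carry the correct function type.
We prove that every product in every $\pq$ is obtained by a restriction of this kind.

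The characterization also bears on recursion, about which two questions are left open in~\cite[\S6]{kura}.
The first is whether chain-closed subsets of $\omega$-cpos give a model with products.
Since implication is necessary, they do not.
The second asks for an example of a lifting of Conway operators, which is a hypothesis of the soundness theorem for recursion.
We show that in the usual domain-theoretic models, the monad liftings of~\cite{kura} can give only trivial examples, whichever logic with equality is used.
We then obtain nontrivial examples from a fibred form of $\top\top$-lifting~\cite{lindley,katsumata}.

In summary, we prove the following.
\begin{itemize}
\item We give necessary and sufficient conditions for $\pq$ to be a closed comprehension category, to be a split one, and to be a strict lifting of $p$ (Theorem~\ref{thm:main}).
This contains Kura's theorem and covers models that it excludes, such as reflexive relations and assemblies.
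We give an exact condition for strong fibred coproducts as well (Proposition~\ref{prp:sum}).
\item We identify two obstructions to recursion, one in the choice of predicates (Corollary~\ref{cor:adm}) and one in the lifting of monads (Theorem~\ref{thm:nogo}).
\item We lift fibred monads in a way that lets Conway operators lift (Theorems~\ref{thm:monad} and~\ref{thm:rec}).
For divergence in the model of continuous families, we characterize all monad liftings with this property (Proposition~\ref{prp:least}).
\end{itemize}

\section{Preliminaries}

Our terminology for fibrations and comprehension categories is that of~\cite{jacobs,kura}.
All fibrations and fibred terminal objects below are split.

A fibration $p:\EE\to\BB$ is a \emph{full comprehension category with unit} if it has a fibred terminal object $1:\BB\to\EE$ with a right adjoint $\{-\}$, and the induced functor $\EE\to\BB^{\to}$ is fully faithful.
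This functor sends $X\in\EE_I$ to the \emph{projection} $\pi_X:\{X\}\to I$.
We drop the subscript of $\pi$ when it can be inferred.
The projection $\pi_{1I}$ is invertible.
For $u:J\to I$, the cartesian lifting induces a morphism $u_X:\{u^*X\}\to\{X\}$, which exhibits $\pi_{u^*X}$ as a pullback of $\pi_X$ along $u$.
The set of \emph{terms} of $X$ is $\Tm(X)=\EE_I(1I,X)$.
There is a bijection, natural in $u$,
\begin{equation}\label{eq:terms}
\Tm(u^*X)\cong\{\,v:J\to\{X\}\mid \pi_X v=u\,\}.
\end{equation}

Such a $p$ \emph{admits products} (\emph{coproducts}) if each $\pi_X^*$ has a right adjoint $\prod_X$ (a left adjoint $\coprod_X$) and the Beck--Chevalley (BC) condition holds.
Coproducts are \emph{strong} if the canonical morphism $\kappa:\{Y\}\to\{\coprod_XY\}$ over $I$ is invertible.
A \emph{closed comprehension category} (CCompC) has in addition products, strong coproducts and a terminal object in $\BB$.
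It is a \emph{SCCompC} if the BC isomorphisms are identities.

We use a standard description of products.
For $X\in\EE_I$ and $Y\in\EE_{\{X\}}$, define a presheaf on $\BB/I$ by
\[ \Fun_{X,Y}(u)=\{\,b:\{u^*X\}\to\{Y\}\mid \pi_Yb=u_X\,\}, \]
where a morphism $v$ from $uv$ to $u$ acts by $b\mapsto b\circ v_{u^*X}$.

\begin{lem}\label{lem:repr}
A full comprehension category with unit admits products if and only if each $\Fun_{X,Y}$ is represented by $\pi_W$ for some $W\in\EE_I$.
In that case $W\cong\prod_XY$.
\end{lem}
\begin{proof}
If products exist, then~\eqref{eq:terms}, BC and the adjunction give natural bijections
\[\textstyle \BB/I(u,\pi_{\prod_XY})\cong\Tm(\prod_{u^*X}u_X^*Y)\cong\Tm(u_X^*Y)\cong\Fun_{X,Y}(u). \]
Conversely, let $\pi_W$ represent $\Fun_{X,Y}$.
Fullness and the symmetry of pullbacks give $\EE_I(V,W)\cong\Fun_{X,Y}(\pi_V)\cong\EE_{\{X\}}(\pi_X^*V,Y)$, so $W$ is the value of a right adjoint at $Y$.
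Moreover, $\Fun_{u^*X,u_X^*Y}(v)\cong\Fun_{X,Y}(uv)\cong\BB/J(v,\pi_{u^*W})$.
Hence reindexing preserves the representation, which is the BC condition.
\qed
\end{proof}
We call the universal element $\ev\in\Fun_{X,Y}(\pi_W)$ the \emph{evaluation}.
It is the counit, up to the symmetry of pullbacks.
So BC holds strictly exactly when reindexing preserves the chosen objects $W$ and their evaluations.

Let $q:\PP\to\BB$ be a \emph{posetal} fibration, that is, one whose fibres are posets.
A morphism $\Phi\to P$ in $\PP$ is then just a morphism $u$ in $\BB$ such that $\Phi\le u^*P$.
The fibration has \emph{fibred finite products} if its fibres have $\top$ and $\land$, preserved by reindexing.
It is a \emph{fibred ccc} if the same also holds for $\Rightarrow$.
It has \emph{$p$-products} if, for each $X\in\EE_I$ and $R\in\PP_{\{X\}}$, there is $\forall_XR\in\PP_I$ such that
\begin{equation}\label{eq:forall}
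\pi^*\Phi\le u_X^*R\iff\Phi\le u^*\forall_XR
\qquad(u:J\to I,\ \Phi\in\PP_J).
\end{equation}
This expresses both the adjunction and its BC condition.
Finally, \emph{$p$-equality} consists of left adjoints $\mathrm{Eq}_X\dashv\delta_X^*$ satisfying BC, where $\delta_X:\{X\}\to\{X\}\times_I\{X\}$ is the diagonal.

\section{Lifting CCompCs and Fibred Coproducts}\label{sec:main}

From now on, $p:\EE\to\BB$ is a SCCompC and $q:\PP\to\BB$ is a posetal fibration with fibred finite products.
These are the assumptions under which $\pq$ is defined in~\cite{kura}.

\subsection{Lifting CCompCs}

\begin{dfn}[\cite{kura}]
An object of $\EP$ is a triple $A=(X,P,Q)$ with $X\in\EE_I$, $P\in\PP_I$, $Q\in\PP_{\{X\}}$ and $Q\le\pi_X^*P$.
A morphism $(X,P,Q)\to(X',P',Q')$ is a morphism $f:X\to X'$ such that $P\le(pf)^*P'$ and $Q\le\{f\}^*Q'$.
The functor $\pq:\EP\to\PP$ sends $A$ to $P$, and erasure is the faithful functor given by $|A|=X$.
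\end{dfn}

\begin{lem}[{\cite[\S3.1]{kura}}]\label{lem:kura}
The functor $\pq$ is a full comprehension category with unit.
It has strong coproducts satisfying BC strictly, and $\top\in\PP_1$ is terminal in $\PP$.
Erasure and $q$ preserve this structure strictly.
For $A=(X,P,Q)$ and $u:\Phi\to P$, the structure is given by
\begin{align*}
u^*A&=(u^*X,\Phi,\pi^*\Phi\land u_X^*Q), & \{A\}&=Q,\\
\textstyle\coprod_A(Y,Q,R)&=\textstyle(\coprod_XY,P,(\kappa^{-1})^*R), & 1P&=(1I,P,\pi^*P).
\end{align*}
\end{lem}
Indeed, the functor $\EP\to\PP^\to$ that sends $A$ to $\pi_X:Q\to P$ is fully faithful.
Under it, the formulas for reindexing, coproducts and units describe pullbacks, composites and identities in $\PP$, up to isomorphism.

Thus only products are in question.
For $A=(X,P,Q)$, $C=(Y,Q,R)$ and $u:\Phi\to P$, the presheaf of Lemma~\ref{lem:repr} is
\begin{equation}\label{eq:fun}
\Fun_{A,C}(u)=\{\,b\in\Fun_{X,Y}(u)\mid\pi^*\Phi\land u_X^*Q\le b^*R\,\}.
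\end{equation}
If $\prod_AC$ exists, its evaluation is classified in $p$ by a vertical morphism $m:|\prod_AC|\to\prod_XY$, which we call the \emph{comparison}.

Our condition weakens~\eqref{eq:forall} as follows.

\begin{dfn}[partial quantifiers]\label{def:partial}
Let $X\in\EE_I$ and $R\in\PP_{\{X\}}$.
A \emph{partial quantification} of $R$ along $X$ is a pair $(Z,H)$, where $Z\in\EE_I$ has a monic projection and $H\in\PP_{\{Z\}}$, such that for all $u:J\to I$ and $\Phi\in\PP_J$,
\begin{equation}\label{eq:partial}
\pi^*\Phi\le u_X^*R\iff u=\pi_Zz\text{ and }\Phi\le z^*H\text{ for some }z:J\to\{Z\}.
\end{equation}
We call $Z$ the \emph{domain}, and we say that $(Z,H)$ is \emph{total} if $\pi_Z$ is invertible.
The fibration $q$ has \emph{partial $p$-quantifiers} if such a pair exists for all $X$ and $R$.
These are \emph{split} if the domains $Z(X,R)$ can be chosen so that, for all $u:J\to I$, $\Phi\in\PP_J$ and $R'\in\PP_{\{u^*X\}}$,
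\begin{equation}\label{eq:split}
\pi^*\Phi\land u_X^*R=\pi^*\Phi\land R'\quad\Longrightarrow\quad u^*Z(X,R)=Z(u^*X,R').
\end{equation}
\end{dfn}

\begin{lem}\label{lem:domain}
Let $(Z,H)$ be a partial quantification of $R$ along $X$.
\begin{enumerate}
\item A morphism $u$ factors through $\pi_Z$ if and only if $\pi^*\Phi\le u_X^*R$ for some $\Phi$.
In particular, $Z$ is unique up to isomorphism.
\item The following are equivalent: $(Z,H)$ is total; $\pi_X^*\Phi\le R$ for some $\Phi\in\PP_I$; there is a predicate $\forall_XR$ satisfying~\eqref{eq:forall}.
\item For any choice of domains, the premise of~\eqref{eq:split} implies that $u^*Z(X,R)$ and $Z(u^*X,R')$ are isomorphic in $\EE_J$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Use~\eqref{eq:partial}, taking $\Phi=z^*H$ when $u=\pi_Zz$.

(2) A monomorphism with a section is invertible, so the first two conditions are equivalent by~(1).
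The first implies the third with $\forall_XR=(\pi_Z^{-1})^*H$.
The third implies the second with $\Phi=\forall_XR$.

(3) Let $v:J'\to J$.
If $\pi^*\Psi\le v_{u^*X}^*u_X^*R$, then the premise gives $\pi^*(\Psi\land v^*\Phi)\le v_{u^*X}^*R'$.
The same holds with $u_X^*R$ and $R'$ exchanged.
By~(1), the same morphisms $v$ factor through the two monic projections.
So the projections are isomorphic, and fullness finishes the proof.
\qed
\end{proof}

We first show that the condition is sufficient.

\begin{lem}\label{lem:suff}
If $q$ is a fibred ccc with partial $p$-quantifiers, then $\pq$ admits products, and all comparisons are monic.
\end{lem}
\begin{proof}
Let $A=(X,P,Q)$ and $C=(Y,Q,R)$.
Put $W=\prod_XY$, $w=\pi_W$ and $X'=w^*X$, so that $\ev:\{X'\}\to\{Y\}$.
Let $(Z,H)$ be a partial quantification along $X'$ of
\[ G=(w_X^*Q\Rightarrow\ev^*R)\in\PP_{\{X'\}}. \]
Here $Z\in\EE_{\{W\}}$.
Using $\kappa:\{Z\}\cong\{\coprod_WZ\}$, define
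\begin{equation}\label{eq:prod}
\textstyle\prod_AC=\big(\coprod_WZ,\ P,\ \pi^*P\land(\kappa^{-1})^*H\big).
\end{equation}

Fix $u:\Phi\to P$ with $\Phi\in\PP_J$.
Each $b\in\Fun_{X,Y}(u)$ equals $\ev\circ v_{X'}$ for a unique $v:J\to\{W\}$ with $wv=u$.
Since $u_X=w_Xv_{X'}$ and reindexing preserves $\Rightarrow$, formulas~\eqref{eq:fun} and~\eqref{eq:partial} give
\begin{align*}
b\in\Fun_{A,C}(u)&\iff\pi^*\Phi\le v_{X'}^*G\\
&\iff v=\pi_Zz\text{ and }\Phi\le z^*H\text{ for some }z.
\end{align*}
Such a $z$ is unique because $\pi_Z$ is monic.
Hence $z\mapsto\ev\circ(\pi_Zz)_{X'}$ is a bijection onto $\Fun_{A,C}(u)$ from the set of all $z$ with $w\pi_Zz=u$ and $\Phi\le z^*H$.
It is natural in $u$.
As $\Phi\le u^*P$, composition with $\kappa$ identifies this set with the set of morphisms $\Phi\to\{\prod_AC\}$ over $u$.
So Lemma~\ref{lem:repr} applies.
The comparison satisfies $\{m\}=\pi_Z\kappa^{-1}$ and is therefore monic.
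\qed
\end{proof}

For the converse, we assume no relation between the products of $\pq$ and those of $p$.

\begin{lem}\label{lem:nec}
If $\pq$ admits products, then $q$ is a fibred ccc with partial $p$-quantifiers.
A domain for $R$ along $X$ is
\begin{equation}\label{eq:domain}
\textstyle Z(X,R)=\big|\prod_{(X,\top,\top)}(1\{X\},\top,\pi^*R)\big|.
\end{equation}
\end{lem}
\begin{proof}
Let $X\in\EE_I$ and $Q,R\in\PP_{\{X\}}$.
Put $A=(X,\top,Q)$ and $C=(1\{X\},Q,\pi^*(Q\land R))$, and write $\prod_AC=(Z,\top,H)$.
Every $u:J\to I$ is a morphism $\Phi\to\top$ for every $\Phi\in\PP_J$, and $\Fun_{X,1\{X\}}(u)$ is a singleton.
By Lemma~\ref{lem:repr} and~\eqref{eq:fun}, the set
\[ M(u,\Phi)=\{\,z:J\to\{Z\}\mid\pi_Zz=u,\ \Phi\le z^*H\,\} \]
has at most one element, and
\begin{equation}\label{eq:M}
M(u,\Phi)\ne\emptyset\iff\pi^*\Phi\land u_X^*Q\le u_X^*R.
\end{equation}
If $\pi_Zz_1=\pi_Zz_2=u$, then $z_1$ and $z_2$ both belong to $M(u,z_1^*H\land z_2^*H)$, so they are equal.
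Thus $\pi_Z$ is monic.
For $Q=\top$, formula~\eqref{eq:M} now says that $(Z,H)$ is a partial quantification of $R$.

To obtain implications, let $Q_0,R_0\in\PP_I$ and take $X=1I$, $Q=\pi_X^*Q_0$ and $R=\pi_X^*R_0$.
Since $\pi_{u^*X}$ is invertible, the right side of~\eqref{eq:M} becomes $\Phi\land u^*Q_0\le u^*R_0$.
This holds for $u=\id$ and $\Phi=R_0$.
So the monomorphism $\pi_Z$ has a section and is invertible.
With $H_0=(\pi_Z^{-1})^*H$, formula~\eqref{eq:M} reads
\[ \Phi\le u^*H_0\iff\Phi\land u^*Q_0\le u^*R_0. \]
The case $u=\id$ shows that $H_0$ is $Q_0\Rightarrow R_0$.
The general case shows that reindexing preserves it.
\qed
\end{proof}

\begin{lem}\label{lem:split}
Suppose that $\pq$ admits products.
They can be chosen to satisfy BC strictly if and only if the partial $p$-quantifiers of $q$ are split.
\end{lem}
\begin{proof}
Suppose that BC holds strictly, and choose domains by~\eqref{eq:domain}.
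Assume the premise of~\eqref{eq:split}.
Reindex the two objects whose product defines $Z(X,R)$ along $u:\Phi\to\top$.
Reindex the two objects whose product defines $Z(u^*X,R')$ along $\id:\Phi\to\top$.
In both cases we get
\[ (u^*X,\Phi,\pi^*\Phi)\quad\text{and}\quad\big(1\{u^*X\},\pi^*\Phi,\pi^*(\pi^*\Phi\land R')\big). \]
So the two reindexed products are equal, and erasure gives $u^*Z(X,R)=Z(u^*X,R')$.

Conversely, use a split choice of domains in~\eqref{eq:prod}.
Let $u:\Phi\to P$, and let $\tilde A$ and $\tilde C$ be the reindexings of $A$ and $C$.
Mark with a tilde everything that the proof of Lemma~\ref{lem:suff} builds from them.
Strict BC in $p$ gives $\tilde W=u^*W$, $\tilde X'=u_W^*X'$ and $(u_X)_Y\circ\widetilde{\ev}=\ev\circ h$, where $h=(u_W)_{X'}$.
Put $\Psi=\pi_{\tilde X'}^*\tilde w^*\Phi$.
The reindexing formula and $R\le\pi_Y^*Q$ give
\[ \tilde G=\big((\Psi\land h^*w_X^*Q)\Rightarrow(\Psi\land h^*\ev^*R)\big),
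\quad\text{so}\quad\Psi\land\tilde G=\Psi\land h^*G. \]
Hence $\tilde Z=u_W^*Z$ by~\eqref{eq:split}.
Strict BC for the coproducts of $p$ now gives $\coprod_{\tilde W}\tilde Z=u^*\coprod_WZ$ and $\tilde m=u^*m$.

Thus $u^*\prod_AC$ and $\prod_{\tilde A}\tilde C$ have the same erasure and the same monic comparison.
The BC isomorphism between them respects evaluations, so it commutes with the comparisons, and its erasure is an identity.
Since the fibres of $q$ are posets, it is itself an identity.
\qed
\end{proof}

These lemmas combine into our main theorem.

\begin{thm}\label{thm:main}
Let $p$ be a SCCompC and $q$ a posetal fibration with fibred finite products over the same base.
\begin{enumerate}
\item $\pq$ is a CCompC if and only if $q$ is a fibred ccc with partial $p$-quantifiers.
In that case every comparison $|\prod_AC|\to\prod_{|A|}|C|$ is monic.
\item $\pq$ is a SCCompC, for some choice of products, if and only if $q$ is a fibred ccc with split partial $p$-quantifiers.
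\item If the conditions in~(1) hold, then the following are equivalent.
\begin{enumerate}
\item Every comparison is invertible.
\item For all $X\in\EE_I$ and $R\in\PP_{\{X\}}$, some $\Phi\in\PP_I$ satisfies $\pi_X^*\Phi\le R$.
\item $q$ has $p$-products.
\item For some choice of products, $\pq$ is a SCCompC whose structure is preserved strictly by erasure.
\end{enumerate}
\end{enumerate}
\end{thm}
\begin{proof}
Parts (1) and (2) follow from Lemmas~\ref{lem:kura}, \ref{lem:suff}, \ref{lem:nec} and~\ref{lem:split}.
Since products are unique up to isomorphism, it does not depend on their choice whether comparisons are monic or invertible.

In part (3), conditions (b) and (c) both say that all partial quantifications are total (Lemma~\ref{lem:domain}).
If (a) holds, then the domain~\eqref{eq:domain} is isomorphic to $\prod_X1\{X\}\cong1I$, which gives~(c).
If (c) holds, then the object~\eqref{eq:prod} is isomorphic, through its comparison, to
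\begin{equation}\label{eq:strict}
\big(W,\ P,\ w^*P\land\forall_{X'}G\big).
\end{equation}
Choose this object as the product.
Its comparison is the identity, so erasure preserves it and its evaluation.
The last paragraph of the proof of Lemma~\ref{lem:split} then shows that BC holds strictly.
This gives~(d), which clearly implies~(a).
\qed
\end{proof}

A predicate $\forall_XR$ gives the total quantification $(1I,\pi^*\forall_XR)$.
So Kura's theorem is the implication from (c) to (d), and~\eqref{eq:strict} is his formula.
Theorem~\ref{thm:main} shows that his hypothesis is necessary for erasure to preserve products.
The next results show that it is not necessary for $\pq$ to be a SCCompC.

\begin{cor}\label{cor:set}
Let $p$ be the family fibration $\mathbf{Fam}(\Set)\to\Set$.
The following are equivalent: $\pq$ is a SCCompC for some choice of products; $q$ is a fibred ccc with partial $p$-quantifiers; $\PP$ is locally cartesian closed.
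On the other hand, if $\PP_1$ has one element and some fibre has more, then $q$ does not have $p$-products.
\end{cor}
\begin{proof}
Choose each domain to be a family of subsets of a fixed singleton.
Such families are closed under reindexing, and they are equal whenever they are isomorphic in a fibre.
So partial quantifiers are split by Lemma~\ref{lem:domain}(3), and Theorem~\ref{thm:main} gives the first equivalence.
Every function is isomorphic over its codomain to a projection, so the same holds for every morphism of $\PP$.
Lemma~\ref{lem:repr} then gives the second equivalence.
Finally, if $\PP_1=\{\top\}$ and $p$-products exist, then $\top=\pi_X^*\forall_XR\le R$ for every set $X\in\EE_1$ and every $R\in\PP_{\{X\}}$.
\qed
\end{proof}

In the next two examples, $p$ is the family fibration and we identify domains with subsets.
In both, $\PP_1$ is a singleton and other fibres are not.
So $\pq$ is a SCCompC although the hypothesis of~\cite{kura} fails.

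\begin{exa}\label{ex:refl}
Let $\PP_I$ be the set of reflexive relations on $I$, with reindexing by inverse image.
The pointwise operations $\top$, $\land$ and $\Rightarrow$ preserve reflexivity, so $q$ is a fibred ccc.
For a reflexive relation $R$ on $\coprod_{i\in I}X_i$, put
\[ H(i,i')\iff\forall x\in X_i.\,\forall x'\in X_{i'}.\ R((i,x),(i',x')),\qquad Z=\{\,i\mid H(i,i)\,\}. \]
The left side of~\eqref{eq:partial} says that $\Phi(j,j')$ implies $H(uj,uj')$.
As $\Phi$ is reflexive, this forces $u$ to land in $Z$.
So $Z$, with the restriction of $H$, is a partial quantification.
The product~\eqref{eq:prod} consists of the relation-preserving dependent functions.
\end{exa}

\begin{exa}
Consider functions $P$ from $I$ to the nonempty subsets of $\mathbb{N}$.
Write $P\le P'$ if a single partial recursive function maps $P(i)$ into $P'(i)$ for all $i$, and let $\PP_I$ be the resulting poset.
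Then $\PP$ is equivalent to the category of assemblies~\cite{vanoosten}.
The usual realizability connectives $\top$, $\land$ and $\Rightarrow$ preserve nonemptiness, the last because of constant functions.
Writing $e\cdot n$ for Kleene application, put
\[ H(i)=\{\,e\mid\forall x\in X_i.\ e\cdot0\in R(i,x)\,\},\qquad Z=\{\,i\mid H(i)\ne\emptyset\,\}. \]
If $e$ realizes the left side of~\eqref{eq:partial}, then computing a code of $\lambda y.\,e\cdot n$ from $n$ maps $\Phi(j)$ into $H(uj)$.
In particular $uj\in Z$.
Conversely, if $e$ realizes the right side, then $n\mapsto(e\cdot n)\cdot0$ realizes the left side.
\end{exa}

Necessity answers the first question of~\cite[\S6]{kura}.
Let $\CPO$ be the category of $\omega$-cpos, not necessarily pointed, and continuous maps.
A subset is \emph{chain-closed} if it is closed under suprema of $\omega$-chains.
These subsets form the fibration written $\mathbf{Adm}(\CPO)\to\CPO$ in~\cite{kura}.
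Let $\bar\omega$ be the cpo $0<1<\dots<\infty$.

\begin{cor}\label{cor:adm}
Let $q$ be the fibration of chain-closed subsets and $p$ any SCCompC over $\CPO$.
Then $\pq$ does not admit products.
\end{cor}
\begin{proof}
By Lemma~\ref{lem:nec}, it suffices to recall that $q$ is not a fibred ccc~\cite{hermida}.
In $\bar\omega$, an implication $\{\infty\}\Rightarrow\emptyset$ would be disjoint from $\{\infty\}$.
But it would contain every finite $n$, and hence $\infty$.
\qed
\end{proof}

\subsection{Lifting Fibred Coproducts}

Suppose that $p$ has binary coproducts in its fibres, preserved strictly by reindexing.
Write $\iota_1:\{X\}\to\{X+Y\}$ and $\iota_2:\{Y\}\to\{X+Y\}$ for the morphisms induced by the injections.
Suppose also that these coproducts are \emph{strong}, meaning that $\langle\iota_1^*,\iota_2^*\rangle:\EE_{\{X+Y\}}\to\EE_{\{X\}}\times\EE_{\{Y\}}$ is fully faithful.
The sufficient conditions of~\cite[\S3.2]{kura} involve disjunction and several cocartesian liftings.
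For a CCompC, they can be replaced by one exact condition.

\begin{prp}\label{prp:sum}
Suppose that $\pq$ is a CCompC.
It has strong fibred coproducts preserved strictly by erasure if and only if the following holds.
For all $X,Y\in\EE_I$, $Q\in\PP_{\{X\}}$ and $R\in\PP_{\{Y\}}$, there is $Q\oplus R\in\PP_{\{X+Y\}}$ such that
\begin{equation}\label{eq:sum}
u_{X+Y}^*(Q\oplus R)\le G\iff u_X^*Q\le\iota_1^*G\ \text{ and }\ u_Y^*R\le\iota_2^*G
\end{equation}
for all $u:J\to I$ and $G\in\PP_{\{u^*(X+Y)\}}$.
\end{prp}
\begin{proof}
For necessity, write the coproduct of $(X,\top,Q)$ and $(Y,\top,R)$ as $(X+Y,\top,Q\oplus R)$.
Its reindexing along $u:\top\to\top$ is again a coproduct.
The right side of~\eqref{eq:sum} says that the injections form a cocone with vertex $(u^*(X+Y),\top,G)$.
The left side says that the identity, which is the only possible mediating map, is a morphism into this vertex.
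So the two sides are equivalent.

For sufficiency, put $(X,P,Q)+(Y,P,R)=(X+Y,P,Q\oplus R)$.
This is an object, by~\eqref{eq:sum} with $u=\id$ and $G=\pi^*P$.
For $u:\Phi\to P$, applying~\eqref{eq:sum} to $\pi^*\Phi\Rightarrow G$ shows that $\pi^*\Phi\land u_{X+Y}^*(Q\oplus R)\le G$ holds if and only if
\[ \pi^*\Phi\land u_X^*Q\le\iota_1^*G\quad\text{and}\quad\pi^*\Phi\land u_Y^*R\le\iota_2^*G. \]
Take for $G$ the inverse image of a predicate under a cotuple $[f_1,f_2]$.
We see that the cotuple is a morphism out of the reindexed object exactly when $f_1$ and $f_2$ are morphisms.
So we have coproducts that are preserved by reindexing.

It remains to show that they are strong.
Faithfulness is inherited from $p$.
For fullness, take objects $(V,Q\oplus R,G)$ and $(V',Q\oplus R,G')$, and morphisms $f_1,f_2$ between their reindexings to $Q$ and to $R$.
In $p$, there is $f:V\to V'$ with $\iota_k^*f=f_k$ for $k=1,2$.
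Put $G''=(G\Rightarrow\{f\}^*G')$.
Since $f_1$ and $f_2$ are morphisms,
\[ \pi^*Q\le(\iota_1)_V^*G''\quad\text{and}\quad\pi^*R\le(\iota_2)_V^*G''. \]
By Theorem~\ref{thm:main}, $G''$ has a partial quantification $(Z,H)$ along $V$.
By~\eqref{eq:partial}, both $\iota_k$ factor through $\pi_Z$, so both $\iota_k^*Z$ have terms.
As the coproducts of $p$ are strong, $Z$ has a term, and so $\forall_VG''$ exists.
Now~\eqref{eq:forall} gives $Q\le\iota_1^*\forall_VG''$ and $R\le\iota_2^*\forall_VG''$, so $Q\oplus R\le\forall_VG''$.
Therefore $G\le\pi_V^*(Q\oplus R)\le G''$, that is, $G\le\{f\}^*G'$.
\qed
\end{proof}

For subsets, and for the reflexive relations of Example~\ref{ex:refl}, condition~\eqref{eq:sum} holds with the disjoint union as $Q\oplus R$.

\section{Lifting Monads on SCCompCs}\label{sec:monad}

The soundness theorems of~\cite{kura} need erasure to preserve products.
By Theorem~\ref{thm:main}, this forces $q$ to be a fibred ccc with $p$-products.
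We assume this in \S\ref{sec:monad} and \S\ref{sec:rec}, and we use the products~\eqref{eq:strict}.

Let $\hT$ be a split fibred monad on $p$, with unit $\hat\eta$ and Kleisli extension $(-)^\#$.
A \emph{lifting} of $\hT$ is a split fibred monad $S$ on $\pq$ that erasure maps strictly to $\hT$.
Erasure is faithful, so all equations between morphisms are inherited from $p$.
To give a lifting, it therefore suffices to give for each $A$ an object $SA$ in the same fibre such that:
\begin{itemize}
\item $|SA|=\hT|A|$ and $u^*SA=Su^*A$;
\item $\hat\eta$ is a morphism $A\to SA$;
\item $f^\#$ is a morphism $SA\to SA'$ for each vertical morphism $f:A\to SA'$.
\end{itemize}
We will check these conditions on terms, regarding $\Tm(A)$ as a subset of $\Tm(|A|)$.

\begin{lem}\label{lem:terms}
Let $A=(X,P,Q)$ and $A'=(X',P,Q')$.
A vertical morphism $f:X\to X'$ is a morphism $A\to A'$ if and only if composition with $u^*f$ maps $\Tm(u^*A)$ into $\Tm(u^*A')$ for every $u:\Phi\to P$.
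In particular, $A$ is determined by $X$, $P$ and the sets $\Tm(u^*A)$.
\end{lem}
\begin{proof}
Under~\eqref{eq:terms}, the set $\Tm(u^*A)$ consists of those $v$ with $\Phi\le v^*Q$, and $u^*f$ acts by $v\mapsto\{f\}v$.
Taking $u=\pi_X:Q\to P$ and $v=\id$ gives $Q\le\{f\}^*Q'$.
The converse is immediate.
For the last claim, take $f=\id$.
\qed
\end{proof}

The following construction adapts Katsumata's semantic $\top\top$-lifting~\cite{katsumata}.
Its parameter is a specification of closed computations: an object $\Omega=(\hT Y,\top,O)$, where $Y\in\EE_1$ and $O\in\PP_{\{\hT Y\}}$.
For $\Phi\in\PP$, we write $\Omega_\Phi$ for the reindexing of $\Omega$ along the unique morphism from $\Phi$ to the terminal object.

\begin{thm}\label{thm:monad}
For every such $\Omega$, there is a lifting $S^\Omega$ of $\hT$ with the following property.
For $A$ over $P$, a term $t\in\Tm(\hT|A|)$ belongs to $\Tm(S^\Omega A)$ if and only if
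\begin{equation}\label{eq:tt}
k^\#\circ u^*t\in\Tm(\Omega_\Phi)\quad\text{for all $u:\Phi\to P$ and vertical $k:u^*A\to\Omega_\Phi$.}
\end{equation}
Moreover, $\{S^\Omega(Y,\top,Q)\}\le O$ whenever $Q\le\{\hat\eta\}^*O$.
\end{thm}
\begin{proof}
We write $S$ for $S^\Omega$.
Let $A=(X,P,Q)$ with $X\in\EE_I$, and write $\prod_A\Omega_Q=(N,P,G)$.
By Lemma~\ref{lem:repr} and fullness, morphisms $c:J\to\{N\}$ over $u:J\to I$ correspond naturally to vertical morphisms $k:u^*X\to{!}^*\hT Y$.
If $u:\Phi\to P$, then $k$ is a morphism $u^*A\to\Omega_\Phi$ exactly when $\Phi\le c^*G$, because erasure preserves the product and its evaluation.

Put $w=\pi_{\hT X}$ and $N'=w^*N$, so that $\{N'\}$ is the pullback $\{\hT X\}\times_I\{N\}$.
A morphism $J\to\{N'\}$ is thus a triple $(u,t,k)$ with $t\in\Tm(u^*\hT X)$ and $k$ as above.
Send it to $k^\#\circ t\in\Tm({!}^*\hT Y)\cong\BB(J,\{\hT Y\})$.
This is natural in $J$ because $\hT$ is split.
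By the Yoneda lemma, it is composition with a morphism $\run:\{N'\}\to\{\hT Y\}$.
Define
\[ SA=\big(\hT X,\ P,\ w^*P\land\forall_{N'}(w_N^*G\Rightarrow\run^*O)\big). \]

Let $u:\Phi\to P$, and let $t\in\Tm(u^*\hT X)$ correspond to $v:J\to\{\hT X\}$.
Put $\Psi=\pi^*\Phi\land u_N^*G$.
By~\eqref{eq:forall}, we have $t\in\Tm(u^*SA)$ if and only if $\Psi\le(\run\circ v_{N'})^*O$.
This in turn holds if and only if $\Phi'\le(\run\circ v_{N'}\circ z)^*O$ for every morphism $z:\Phi'\to\Psi$ of $\PP$.
Such a $z$ is a pair of a morphism $u':\Phi'\to\Phi$ and a vertical morphism $k:(uu')^*A\to\Omega_{\Phi'}$.
The last inequality says that $k^\#\circ(u')^*t\in\Tm(\Omega_{\Phi'})$.
We have shown that $t\in\Tm(u^*SA)$ if and only if $t$ satisfies~\eqref{eq:tt} for the object $u^*A$.

The case $u=\id$ is the stated property.
The general case then gives $\Tm(u^*SA)=\Tm(Su^*A)$ for all $u$ and $A$.
Consequently
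\[ \Tm((u')^*u^*SA)=\Tm(S(uu')^*A)=\Tm((u')^*Su^*A) \]
for all $u'$, and Lemma~\ref{lem:terms} gives $u^*SA=Su^*A$.

Now we verify the monad structure.
By~\eqref{eq:tt} and Lemma~\ref{lem:terms}, every vertical morphism $k:A\to\Omega_P$ yields a morphism $k^\#:SA\to\Omega_P$.
If $a\in\Tm(A)$, then $\hat\eta a$ satisfies~\eqref{eq:tt}, since $k^\#\circ u^*(\hat\eta a)=k\circ u^*a$.
If $f:A\to SA'$, $t\in\Tm(SA)$ and $k:u^*A'\to\Omega_\Phi$, then $k^\#\circ u^*f$ is a morphism $u^*A\to\Omega_\Phi$, and so
\[ k^\#\circ u^*(f^\#t)=(k^\#\circ u^*f)^\#\circ u^*t\in\Tm(\Omega_\Phi). \]
Hence $f^\#t\in\Tm(SA')$.
Both arguments apply to all reindexings, so $\hat\eta$ and $f^\#$ are morphisms by Lemma~\ref{lem:terms}.

Finally, $Q\le\{\hat\eta\}^*O$ says that $\hat\eta$ is a morphism $(Y,\top,Q)\to\Omega$.
Then $\hat\eta^\#=\id$ is a morphism $S(Y,\top,Q)\to\Omega$.
\qed
\end{proof}

Suppose that strong fibred coproducts lift.
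Then, for any lifting $S$, the Eilenberg--Moore adjunctions of $S$ and $\hT$ form a lifting of fibred adjunction models, as in~\cite[\S5.4]{kura}.
Indeed, products of algebras are formed on carriers, with structure maps built from the monad and the product adjunction~\cite[Theorem~4.3.24]{ahman}, and erasure preserves all of these.

\section{Recursion in Refinement Type Systems}\label{sec:rec}

\subsection{Conway Operators}

We recall the setting of~\cite[\S6]{kura}.
Let $K$ be a class of objects of $\EE$ closed under reindexing.
A \emph{Conway operator} on $K$ assigns a term $f^\ddagger\in\Tm(X)$ to each vertical endomorphism $f$ of an object $X\in K$.
It satisfies naturality $u^*f^\ddagger=(u^*f)^\ddagger$, dinaturality $(gf)^\ddagger=g(fg)^\ddagger$, and a diagonal equation whose form we do not need.
Dinaturality implies $f\circ f^\ddagger=f^\ddagger$.
The operator is \emph{defined on computation types} if $K$ contains every $\hT X$ and is closed under isomorphisms and under each $\prod_X$.
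Fix such an operator on $p$.

\begin{dfn}
A lifting $S$ of $\hT$ \emph{supports recursion} if there is a class $L$ of objects of $\EP$ such that:
\begin{enumerate}
\item $L$ contains every $SA$ and is closed under reindexing, isomorphisms and each $\prod_A$;
\item for each $A\in L$, we have $|A|\in K$, and $f^\ddagger\in\Tm(A)$ for every vertical endomorphism $f$ of $A$.
\end{enumerate}
\end{dfn}
The Conway equations then hold in $\pq$, because erasure is faithful and preserves the comprehension structure.
So this definition says exactly that the Conway operator has a lifting defined on computation types.
That is the additional hypothesis of the soundness theorem for recursion in~\cite[\S6.3]{kura}.

The \emph{trivial} lifting $S(X,P,Q)=(\hT X,P,\pi^*P)$ lets every computation satisfy every postcondition, so it is of no use for verification.
The problem is to find a nontrivial lifting that supports recursion.

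\subsection{Liftings Induced from the Base}

The liftings in~\cite[\S4]{kura} are built from three ingredients.
The first is a monad $(T,\eta,\mu)$ on $\BB$.
The second is an oplax monad morphism $\theta:\{\hT(-)\}\to T\{-\}$, so in particular $\theta\circ\{\hat\eta\}=\eta$.
The third is a monad $\dT$ on $\PP$ over $T$ that is \emph{fibred}, meaning $\dT u^*Q=(Tu)^*\dT Q$.
Under a further compatibility condition, they give the lifting
\begin{equation}\label{eq:base}
S(X,P,Q)=(\hT X,\ P,\ \pi^*P\land\theta^*\dT Q).
\end{equation}
We show that this cannot solve the problem.
The predicate $Q$ in the proof is adapted from Crole and Pitts' argument that fixpoint induction is inconsistent with implication~\cite{crole}.

\begin{thm}\label{thm:nogo}
Suppose that $q$ has $p$-equality and that $\hT Y$ is a retract of $Y$ for some $Y\in\EE_1$.
If a lifting of the form~\eqref{eq:base} supports recursion, then $\dT Q_0=\top$ for every $Q_0\in\PP$.
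In particular, the lifting is trivial.
\end{thm}
\begin{proof}
Put $\alpha=\dT Q_0$ and $I=q\alpha$.
After reindexing, we have $Y\in\EE_I$ and vertical morphisms $\sigma:\hT Y\to Y$ and $\rho:Y\to\hT Y$ with $\rho\sigma=\id$.
Let $t:I\to\{\hT Y\}$ be the section corresponding to $(\hat\eta\sigma)^\ddagger$, and put $y=\{\sigma\}t$.
Then $\{\rho\}y=t$, and the fixed-point equation gives $\{\hat\eta\}y=t$.

Let $e=\langle\id,y\pi_Y\rangle^*\mathrm{Eq}_Y\top\in\PP_{\{Y\}}$ be the predicate ``equal to $y$''.
We claim that
\begin{equation}\label{eq:leibniz}
y^*e=\top,\qquad e\land R\le\pi_Y^*y^*R\quad\text{for all }R\in\PP_{\{Y\}}.
\end{equation}
The equation follows from $\langle\id,y\pi_Y\rangle y=\delta_Yy$ and $\top\le\delta_Y^*\mathrm{Eq}_Y\top$.
For the inequality, let $r_1,r_2$ be the projections of $\{Y\}\times_I\{Y\}$.
Since $\delta_Y^*(r_1^*R\Rightarrow r_2^*R)=\top$, we have $\mathrm{Eq}_Y\top\land r_1^*R\le r_2^*R$.
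Reindexing this along $\langle\id,y\pi_Y\rangle$ proves the claim.

Define
\[ Q=(e\Rightarrow\pi_Y^*\alpha),\qquad A=(Y,\top,Q),\qquad Q'=\{SA\}=\theta^*\dT Q. \]
Then $y^*Q=\alpha$.
We have $\theta t=\theta\{\hat\eta\}y=\eta y=Ty\circ\eta_I$.
Since $\dT$ is fibred and $\mu$ lifts,
\[ t^*Q'=\eta_I^*\dT(y^*Q)=\eta_I^*\dT\dT Q_0\le\eta_I^*\mu^*\dT Q_0=\alpha. \]
Now~\eqref{eq:leibniz} with $R=\{\rho\}^*Q'$ gives $e\land\{\rho\}^*Q'\le\pi_Y^*t^*Q'\le\pi_Y^*\alpha$.
That is, $\{\rho\}^*Q'\le Q$.
Reindexing along $\{\sigma\}$ gives $Q'\le\{\sigma\}^*Q$.
So $\sigma$ is a morphism $SA\to A$, and $\hat\eta\sigma$ is an endomorphism of $SA$.
As $S$ supports recursion, $(\hat\eta\sigma)^\ddagger$ is a term of $SA$.
This means $\top\le t^*Q'$, and hence $\alpha=\top$.
\qed
\end{proof}

The retract exists in the usual domain-theoretic models (Example~\ref{ex:cfam}).
Note that the theorem concerns recursion at all objects $SA$, as required in~\cite{kura}.
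It does not rule out using~\eqref{eq:base} for a language whose refinements are suitably restricted.

\subsection{Lifting Conway Operators}

We say that the Conway operator \emph{computes least fixed points} if the following hold.
Each $\Tm(X)$ is an $\omega$-cpo.
Reindexing of terms and composition with vertical morphisms are continuous.
For $X\in K$, the cpo $\Tm(X)$ has a least element $\bot$, and $f^\ddagger=\bigvee_nf^n\bot$.
We assume this from now on.
Since $\bot=\id^\ddagger$, reindexing preserves $\bot$.

Corollary~\ref{cor:adm} shows that we cannot require all predicates to be chain-closed.
We require closure only at computation types, and only for chains within a fixed context.

\begin{dfn}
An object $A$ over $P$ is \emph{admissible} if $|A|\in K$ and, for every $u:\Phi\to P$, the subset $\Tm(u^*A)\subseteq\Tm(u^*|A|)$ contains $\bot$ and is chain-closed.
\end{dfn}

\begin{lem}\label{lem:adm}
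If every $SA$ is admissible, then $S$ supports recursion.
\end{lem}
\begin{proof}
Let $L$ be the class of admissible objects.
If $f$ is a vertical endomorphism of $A\in L$, then every $f^n\bot$ belongs to $\Tm(A)$, and so does $f^\ddagger$.

The class $L$ is closed under reindexing by definition.
A vertical isomorphism induces order isomorphisms between the cpos of terms, and any isomorphism $A'\to A$ gives a vertical one $A'\cong u^*A$.
So $L$ is closed under isomorphisms.

Let $A=(X,P,Q)$ be arbitrary and let $C=(Y,Q,R)$ be admissible.
Then $\prod_XY\in K$.
By strict BC, each reindexing of $\prod_AC$ is again a product of an admissible object, so it suffices to consider $\Tm(\prod_AC)$.
The transposition $\tau:\Tm(\prod_XY)\to\Tm(Y)$ is given by $t\mapsto\epsilon\circ\pi_X^*t$, where $\epsilon$ is the counit.
It is continuous and surjective, and hence preserves $\bot$.
Since erasure preserves products, $\Tm(\prod_AC)=\tau^{-1}\Tm(C)$.
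This set contains $\bot$ and is chain-closed.
\qed
\end{proof}

\begin{thm}\label{thm:rec}
Suppose that Kleisli extensions of $\hT$ are strict, that is, $k^\#\bot=\bot$ for all $k$.
If $\Omega$ is admissible, then $S^\Omega$ supports recursion.
\end{thm}
\begin{proof}
By~\eqref{eq:tt}, the set $\Tm(S^\Omega A)$ is the intersection of the inverse images of the sets $\Tm(\Omega_\Phi)$ under the maps $t\mapsto k^\#\circ u^*t$.
These maps are continuous and preserve $\bot$.
So $\Tm(S^\Omega A)$ contains $\bot$ and is chain-closed.
Since $u^*S^\Omega A=S^\Omega u^*A$, every $S^\Omega A$ is admissible, and Lemma~\ref{lem:adm} applies.
\qed
\end{proof}
By the last claim of Theorem~\ref{thm:monad}, the lifting $S^\Omega$ is nontrivial whenever $O\ne\top$.

\begin{exa}\label{ex:cfam}
Let $p:\mathbf{CFam}(\CPO)\to\CPO$ be the SCCompC of continuous families of $\omega$-cpos~\cite[\S4.3.5]{ahman}.
It has strong fibred coproducts, given by pointwise disjoint unions, and every $\CPO$-enriched monad $T$ acts pointwise as a split fibred monad $\hT$.
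Pointwise least fixed points give a Conway operator on the families of pointed cpos~\cite[\S6.1]{kura}.
Terms are continuous sections.
With the pointwise order on them, this operator computes least fixed points.
Assume that the values of $T$ are pointed and that its Kleisli extensions are strict.
This holds for the lift monad $(-)_\bot$ and for its usual combinations with state and exceptions.

Let $q$ be the fibration of \emph{all} subsets of cpos.
It is a fibred ccc with $p$-products and $p$-equality, because the forgetful functor $\CPO\to\Set$ preserves pullbacks.
Disjoint unions satisfy~\eqref{eq:sum}.
An object $(X,P,Q)$ amounts to a family of subsets $Q_i\subseteq X_i$ indexed by $i\in P$, and the terms of its reindexing along $u:\Phi\to P$ are the sections $t$ with $t(j)\in Q_{uj}$ for all $j\in\Phi$.
So it is admissible exactly when all $X_i$ are pointed and, for each $i\in P$, the subset $Q_i$ contains $\bot$ and is chain-closed.

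By Theorem~\ref{thm:rec}, every chain-closed proper subset $O\subsetneq TY$ containing $\bot$ gives a nontrivial lifting of the Conway operator, defined on computation types.
This answers the second question of~\cite[\S6]{kura}.
In contrast, the bilimit construction~\cite{smyth}, started from the embedding $\bot:1\to T1$, gives a cpo $D\cong TD$.
So Theorem~\ref{thm:nogo} applies to each of these monads, for every logic with equality.
\end{exa}

For divergence alone, admissibility is also necessary.

\begin{prp}\label{prp:least}
In Example~\ref{ex:cfam}, let $T=(-)_\bot$.
A lifting $S$ supports recursion if and only if every $SA$ is admissible.
The least such lifting is given by
\[ \{S(X,P,Q)\}_i=\{\bot\}\cup\overline{Q_i}\qquad(i\in P), \]
where $\overline{Q_i}$ is the least chain-closed subset of $X_i$ containing $Q_i$.
\end{prp}
\begin{proof}
One direction is Lemma~\ref{lem:adm}.
For the other, suppose that $S$ supports recursion.
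Since $S$ commutes with reindexing along each point $i\in P$, it suffices to consider $A$ over the terminal object of $\PP$.
We have $\bot=\id^\ddagger\in\{SA\}$.

Let $B=(\bar\omega,\top,\omega)$, where $\omega$ is the set of finite elements.
Then $\{SB\}$ contains $\bot$ and every finite $n$.
Suppose that it does not contain $\infty$.
Then the map $\bot\mapsto0$, $n\mapsto n+1$, $\infty\mapsto\infty$ is an endomorphism of $SB$.
Its least fixed point is $\infty$, a contradiction.
So $\infty\in\{SB\}$.
Now any chain $(c_n)$ in $\{SA\}$ extends to a morphism $c:B\to SA$.
Hence $\bigvee_nc_n=c^\#(\infty)$ belongs to $\{SA\}$, and $SA$ is admissible.

The displayed formula commutes with reindexing, and it contains $Q_i$.
For a vertical morphism $f:A\to SA'$ and $i\in P$, the inverse image of $\{SA'\}_i$ under $f_i^\#$ is chain-closed and contains $\bot$ and $Q_i$.
So it contains $\{SA\}_i$.
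Thus the formula defines a lifting with admissible values.
Any other such lifting contains $Q_i$ because of its unit, and hence contains $\{\bot\}\cup\overline{Q_i}$.
\qed
\end{proof}
If $X_i$ is discrete, then $\overline{Q_i}=Q_i$.
So at types such as the integers, this lifting expresses ordinary partial correctness: a computation either diverges or returns a value that satisfies the postcondition.

\section{Related Work}

\paragraph{Dependent refinement types.}
The construction $\pq$, Lemma~\ref{lem:kura}, formula~\eqref{eq:strict} and the notion of a lifted Conway operator are due to Kura~\cite{kura}.
Kura and Unno~\cite{kuraunno} give categorical semantics to a refinement type system whose fixed-point rule has an explicit admissibility condition.
Kura, Gaboardi, Sekiyama and Unno~\cite{kgsu} model dependent effects in a language with recursive functions by applying graded monad liftings index by index.
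The formula in Proposition~\ref{prp:least} has the same index-wise shape.
Both papers refine a simply typed language.
Our results on recursion allow dependent underlying types and impose no side condition on the typing rule.

\paragraph{Categorical semantics.}
Lifting closed structure to a total category by implication and universal quantification goes back to Hermida~\cite{hermida}.
Uemura~\cite{uemura} develops a version for dependent types, with proof-relevant predicates, in which the projection preserves the type-theoretic structure.
Lucatelli Nunes and V\'ak\'ar~\cite{nunes} characterize when a Grothendieck construction has monoidal closed structure that is fibred, and they give sufficient conditions for closed structure that is not.
The equivalence of (c) and (d) in Theorem~\ref{thm:main} is a dependent, posetal analogue of their characterization.
Parts (1) and (2) assume no preservation, and to our knowledge they are new.
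That assemblies and reflexive relations form locally cartesian closed categories is classical (see~\cite{vanoosten} and the theory of concrete quasitoposes in~\cite{ahs}).
We use them to show that the weakening of the hypothesis is strict.

\paragraph{Monad liftings and admissibility.}
The $\top\top$-lifting is due to Lindley and Stark~\cite{lindley} and, in fibrational form, to Katsumata~\cite{katsumata}; see also~\cite{codensity}.
Theorem~\ref{thm:monad} carries it over to split fibred monads on $\pq$.
Lemma~\ref{lem:adm} is an instance of Scott induction.
The conflict between unrestricted fixpoint induction and expressive specifications is known from the work of Smith~\cite{smith}, Crole and Pitts~\cite{crole}, and Crary~\cite{crary}.
Theorem~\ref{thm:nogo} turns it into a statement about all fibred monad liftings.

\section{Conclusion and Future Work}

We characterized the posetal fibrations for which Kura's construction gives a CCompC, a SCCompC, or a strict lifting.
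Implication is always required, while total universal quantifiers are required exactly when erasure is to preserve products.
We also showed why chain-closed predicates and monad liftings induced from the base fail to model recursion, and we gave liftings that succeed.

Two questions remain.
Our proof that comparisons are monic uses the faithfulness of $q$, so a characterization for proof-relevant predicates would need a different notion of domain.
Also, we proved admissibility necessary only for the lift monad, and we do not know whether it is necessary for all the monads of Example~\ref{ex:cfam}.

\end{document}
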